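\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Dynamical exponent of the random quantum Ising model]
{Fractal magnetization forces an infinite dynamical exponent in the random transverse field Ising model on $\bbZ^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of the Ising ferromagnet on $\bbZ^d$ with random couplings and random transverse fields, the latter with a power law at zero (for example, uniform). The strength of its Griffiths singularities is measured by an exponent $\alpha$, which in one dimension corresponds to that of Derrida and Hilhorst. It is conjectured that, in every dimension, $\alpha$ tends to zero at the critical point and the critical gap closes faster than any power of the size. We prove both statements provided that some moment of the equal-time structure factor grows like a positive power of the size, however small. This follows from an unconditional dichotomy: at each coupling, either both statements hold or the structure factor has almost exponential tails, as in a paramagnet. Conventional scaling, with a finite dynamical exponent and a magnetization of positive fractal dimension, is therefore impossible. We do not prove that the paramagnetic alternative fails at the critical point.
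\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random matrices, Griffiths singularities and higher dimensions}
The two dimensional Ising model with columnar disorder of McCoy and Wu \cite{MW}, and its quantum version, the Ising chain in a random transverse field, can be reduced to products of random $2\times2$ matrices \cite{SM}. Derrida and Hilhorst \cite{DH} predicted that the Lyapunov exponent of such a product has a singularity $\eps^{2a}$, where $a>0$ solves $\bbE[Z^a]=1$ and $Z$ is the random entry of the matrix. Genovese, Giacomin and Greenblatt \cite{GGG} proved this for $a\in(0,1)$ and a class of bounded laws. The critical point is $\bbE\log Z=0$, and the exponent tends to zero as it is approached. At that point the power law gives way to a logarithmic one \cite{GG,CGGH}. These are signatures of Fisher's infinite randomness critical point \cite{Fisher}, at which time scales grow faster than any power of length scales: the dynamical exponent $z$ is infinite.

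For quantum models in dimension $d\ge2$ there is no such reduction, and a central question is whether the picture survives. Pich, Young, Rieger and Kawashima \cite{PYRK} concluded from simulations that it does for $d=2$. Numerical implementations of the strong disorder renormalization group support this conclusion for $d=2,3,4$ \cite{MMHF,KI2,KI3}. The competing scenario is a conventional disordered critical point with finite $z$. Optimal fluctuation arguments do not decide between the two \cite{VH}, and finite size data can be fitted with either \cite{CB}.

The rigorous results that we know of for $d\ge2$ concern other questions, such as the existence of the phases \cite{CKP,AKN}, the rounding of first order transitions \cite{AGL} and bounds on the correlation length \cite{CCFS}. For a diluted model exactly at the percolation threshold, $z=\infty$ was derived in \cite{SS} from the geometry of the percolation clusters. Here we show that, for the disorder used in \cite{PYRK} and in every dimension, power law growth of the static correlations forces $z=\infty$.

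\subsection{The model and the main results}
For a finite set $V\subset\bbZ^d$ and $g\ge0$ let
\begin{equation}
H_V\,:=\,-g\sum_{\{x,y\}\subset V,\ |x-y|=1}J_{xy}\,\sigma^3_x\sigma^3_y-\sum_{x\in V}h_x\,\sigma^1_x\,,
\end{equation}
where $\sigma^1_x,\sigma^3_x$ are Pauli matrices. Throughout we assume:
\begin{enumerate}
\item the $J_{xy}\in[0,\infty)$ are independent and identically distributed;
\item the $h_x\in(0,1]$ are independent and identically distributed, are independent of the $J_{xy}$, and for some $\lambda>0$ and $c_0\in(0,1]$
\begin{equation}\label{eq:law}
c_0\,t^\lambda\,\le\,\bbP(h_x\le t)\,\le\,c_0^{-1}t^\lambda\qquad\text{for all }t\in(0,1]\,.
\end{equation}
\end{enumerate}
The standard example has $J_{xy}$ and $h_x$ uniform on $(0,1]$, so that $\lambda=1$.

By the Perron--Frobenius theorem $H_V$ has a unique positive normalized ground state $\Psi_V$. Let $e_V$ be its energy and $\Delta_V>0$ the gap above it. Spin flip symmetry gives $\sigma_x^3\Psi_V\perp\Psi_V$. The equal-time correlation and the susceptibility are
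\begin{equation}
\begin{split}
C_V(x,y)&:=\av{\sigma^3_x\Psi_V,\sigma^3_y\Psi_V}\,,\\
G_V(x,y)&:=2\av{\sigma^3_x\Psi_V,(H_V-e_V)^{-1}\sigma^3_y\Psi_V}\,.
\end{split}
\end{equation}
We write $\Lambda_L:=\{-L,\dots,L\}^d$ and abbreviate the subscript $\Lambda_L$ to $L$. As in \cite{PYRK}, the Griffiths exponent is the tail exponent of the local susceptibility $\chi:=\sup_LG_L(0,0)$:
\begin{equation}
\alpha(g)\,:=\,\limsup_{T\to\infty}\frac{\log\bbP(\chi\ge T)}{\log(1/T)}\,.
\end{equation}
It is nonincreasing in $g$, and $\alpha(0)=\lambda$. Physicists write $\alpha=d/z'$. For $d=1$ their formula is $\bbE[(gJ/h)^\alpha]=1$ \cite{IM}, that is, $\alpha=2a$ with $Z=(gJ/h)^2$. The conjecture is that $\alpha(g)\to0$ as $g$ increases to the critical point $g_c$, and that at $g_c$ the gap is smaller than every power of $1/L$.

We measure the static correlations by
\begin{equation}
S_L\,:=\,\sum_{y\in\Lambda_L}C_L(0,y)^\lambda\,.
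\end{equation}
For $\lambda=1$ this is the usual structure factor, seen from the origin, and for $\lambda<1$ it is larger.

\begin{theorem}\label{th:main}
Let $d\ge1$ and $g>0$. At least one of the following holds.
\begin{itemize}
\item[(I)] $\lim_{g'\nearrow g}\alpha(g')=0$, and at coupling $g$
\begin{equation}
\lim_{L\to\infty}\frac{\log(1/\Delta_L)}{\log L}\,=\,\infty\qquad\text{almost surely.}
\end{equation}
\item[(II)] For all $\theta,\delta>0$ there is $L_0$ such that, at coupling $g$,
\begin{equation}
\bbP(S_L\ge N)\,\le\,\exp(-N^{1-\delta})\qquad\text{for all }L\ge L_0\text{ and }N\ge L^\theta.
\end{equation}
\end{itemize}
\end{theorem}

Since $1\le S_L\le|\Lambda_L|$, under (II) every moment of $S_L$ is $L^{o(1)}$. Hence:

\begin{corollary}\label{cor}
If there are $k\ge1$ and $\theta>0$ such that $\bbE[S_L^k]\ge L^\theta$ for infinitely many $L$, then \textup{(I)} holds.
\end{corollary}

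When the growth takes place on all scales we also obtain a rate.

\begin{theorem}\label{th:rate}
If there are $k\ge1$ and $\theta>0$ such that $\bbE[S_L^k]\ge L^\theta$ for all large $L$, then there is $\gamma>0$ such that
\begin{equation}
\Delta_L\le\exp\left(-(\log L)^{1+\gamma}\right),\qquad
\bbP(\chi\ge T)\ge\exp\left(-(\log T)^{1-\gamma}\right).
\end{equation}
The first bound holds almost surely for all large $L$, and the second for all large $T$.
\end{theorem}

These results fall short of the full conjecture, because we do not prove that (II) fails at $g_c$. Both of the competing scaling theories assert that it does. Take $\lambda=1$ and let $d_f=d-\beta/\nu$ be the fractal dimension of the magnetization. In the infinite randomness theory the origin belongs, with probability about $L^{d_f-d}$, to a cluster of $L^{d_f}$ aligned spins. In the conventional theory a spin with $h_0\le L^{-z}$ acts as a frozen one and polarizes a spin at $y$ by $|y|^{-\beta/\nu}$. In both cases $S_L$ reaches $L^{d_f}$ with polynomially small probability, so the hypothesis of Theorem~\ref{th:rate} holds when $d_f>0$. The numerical values of $d_f$ are about $1.0$, $1.16$ and $1.3$ for $d=2,3,4$ \cite{KI2,KI3}. In the language of exponents, what we prove is
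\begin{equation*}
d_f>0\quad\Longrightarrow\quad z=\infty\ \text{ and }\ \lim_{g\nearrow g_c}z'(g)=\infty\,.
\end{equation*}

\subsection{The mechanism}\label{sec:idea}
One can multiply the susceptibility of the origin by $T$ by dividing $h_0$ by $T$, at a cost $T^{-\lambda}$ in probability. Now suppose that the origin is strongly correlated with $N$ other spins in a box of volume $N^D$. Slowing down any one of them has almost the same effect, so there are $N$ ways to proceed.

In general these $N$ ways cannot be added up, since the box already contains many slow spins and the outcome does not reveal which way was used. They can be added up if the modification is too rare to occur spontaneously in the box, say if it costs $N^{-2D}$. We then recover a power of $N$, that is, a fixed fraction of the logarithm of the cost. The correlated set may itself be unlikely, but it is paid for only once, and we can make many modifications in it.

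The result is a new recipe for slowing down the origin, with a better ratio of gain to cost. On a larger scale it can take the place of the single site recipe. Each repetition improves the ratio by a constant factor, and so drives $\alpha$ to zero.

\subsection{Outline of the proof and plan of the paper}
To carry this out we must know that slowing down a spin has its full effect, whatever the state of the rest of the system. This is the content of the following deterministic inequalities.

\begin{proposition}\label{prop:slow}
Let $V$ be finite, with arbitrary nonnegative couplings and positive fields, and let $T\ge1$.
\begin{itemize}
\item[(a)] Dividing $h_y$ by $T$ multiplies $G_V(b,y)$ by at least $T$, for every $b\in V$.
\item[(b)] Let $x\ne y$ and $C=C_V(x,y)$. Dividing both $h_x$ and $h_y$ by $T$ multiplies $C/\sqrt{1-C^2}$ by at least $T$.
\end{itemize}
\end{proposition}

There is equality in (a) for one spin and in (b) for two spins. We prove the proposition in Section~\ref{sec:slow} by summing an inequality of Lebowitz \cite{Leb} along imaginary time. The idea of making this inequality telescope is due to Lebowitz and Pfister \cite{LP}, who used it for the surface tension.

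In Section~\ref{sec:clusters} we use (b) to pass from a large $S_L$ to many spins whose correlation with the origin exceeds $1/2$. Section~\ref{sec:amp} is the core of the paper. There we define the recipes of Section~\ref{sec:idea}, which we call amplifiers, and show that each such set of spins improves them. The count of outcomes against preimages is in the spirit of Kesten's pattern theorem \cite{Kesten}. The theorems follow in Section~\ref{sec:end}. Standard facts about the model are collected in Appendix~\ref{sec:app}.

\subsection{Perspectives}
\begin{itemize}
\item For the laws considered here, the conjecture is now reduced to a static statement, the failure of (II) at $g_c$. The usual finite size criteria do not give it directly, because they involve the time-integrated correlations $G$ rather than the equal-time ones.
\item One expects $\log(1/\Delta_L)\approx L^\psi$ with $\psi$ close to $1/2$ \cite{KI3}. Our scales grow as $N\mapsto N^B$, which is why Theorem~\ref{th:rate} gives only a power of $\log L$.
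\item The proofs apply without change to ferromagnetic couplings of any finite range. They do use \eqref{eq:law}, so fields bounded away from zero are not covered.
\end{itemize}

\section{Slowing down one or two spins}\label{sec:slow}

We prove Proposition~\ref{prop:slow} using the classical Ising model on $V\times\bbZ$ with time step $\eps$ described in Appendix~\ref{sec:app}. Its spins are $s_{x,k}$, and its couplings along the line $\{x\}\times\bbZ$ equal $K_x$, where $e^{-2K_x}=\tanh(\eps h_x)$. As $\eps\searrow0$,
\begin{equation}\label{eq:limit}
C_\eps:=\av{s_{x,0}s_{y,0}}\to C_V(x,y)\,,\qquad
G_\eps:=\eps\sum_{m\in\bbZ}\av{s_{b,m}s_{y,0}}\to G_V(b,y)\,.
\end{equation}
Write $\av{X;Y}:=\av{XY}-\av X\av Y$. Lebowitz's inequality states that, for any products of spins $X,W,W'$,
\begin{equation}\label{eq:Leb}
\av{X;WW'}\,\ge\,\av{XW}\av{W'}-\av{XW'}\av{W}\,.
\end{equation}

\begin{proof}[Proof of (a)]
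Let $A_k:=\av{s_{y,0}s_{y,k}}$. For $k\ge0$ apply \eqref{eq:Leb} with $X=s_{b,m}s_{y,0}$, $W=s_{b,m}s_{y,k}$ and $W'=s_{b,m}s_{y,k+1}$:
\begin{equation}
\av{s_{b,m}s_{y,0};s_{y,k}s_{y,k+1}}\,\ge\,A_k\av{s_{b,m}s_{y,k+1}}-A_{k+1}\av{s_{b,m}s_{y,k}}\,.
\end{equation}
Multiply by $\eps$ and sum over $m$. By invariance under time translations the right-hand side becomes $(A_k-A_{k+1})G_\eps$. Since $A_0=1$ and $A_k\to0$, its sum over $k\ge0$ is $G_\eps$. By reflection, the bonds at negative times contribute as much as those at positive times. Hence $\partial G_\eps/\partial K_y\ge2G_\eps$, which means that $\tanh(\eps h_y)G_\eps$ is nonincreasing in $h_y$. Dividing by $\eps$ and letting $\eps\searrow0$ shows that $h_yG_V(b,y)$ is nonincreasing in $h_y$.
\end{proof}

\begin{proof}[Proof of (b)]
We have $C<1$ because $\Psi_V$ is positive, and we may assume $C>0$. Put
\begin{equation}
W_{2k}:=s_{x,k}s_{y,k}\,,\qquad W_{2k+1}:=s_{x,k+1}s_{y,k}\,,\qquad X:=W_0\,.
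\end{equation}
The products $W_iW_{i+1}$, $i\ge0$, run once through the bonds of the two lines above time $0$. The means $\av{W_i}$ alternate between $C_\eps$ and $\widetilde C_\eps:=\av{s_{x,1}s_{y,0}}$. Griffiths' inequalities give $\widetilde C_\eps\ge C_\eps\tanh K_x=C_\eps e^{-2\eps h_x}$. With $p_i:=\av{XW_i}/\av{W_i}$, inequality \eqref{eq:Leb} reads
\begin{equation}
\av{X;W_iW_{i+1}}\,\ge\,C_\eps\widetilde C_\eps\,(p_i-p_{i+1})\,.
\end{equation}
Here $p_0=1/C_\eps$ and $p_i\to C_\eps$. Summing over $i$ and adding the negative times,
\begin{equation}
\frac{\partial C_\eps}{\partial K_x}+\frac{\partial C_\eps}{\partial K_y}\,\ge\,2e^{-2\eps h_x}\,C_\eps(1-C_\eps^2)\,.
\end{equation}
Both derivatives are nonnegative. Now multiply $h_x$ and $h_y$ by $e^{-u}$, $u\ge0$. Then $\dd K_x/\dd u$ and $\dd K_y/\dd u$ tend to $1/2$ as $\eps\searrow0$, uniformly in $u$. Therefore
\begin{equation}
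\frac{\dd}{\dd u}\log\frac{C_\eps}{\sqrt{1-C_\eps^2}}\,=\,\frac{\dd C_\eps/\dd u}{C_\eps(1-C_\eps^2)}\,\ge\,1-o(1)\,.
\end{equation}
Integrate over $u\in[0,\log T]$ and let $\eps\searrow0$.
\end{proof}

\section{From the structure factor to magnetic clusters}\label{sec:clusters}

We order the environments $\omega=(J,h)$ by declaring that $\omega'\succeq\omega$ if its couplings are no smaller and its fields no larger. By Lemma~\ref{lem:GKS}, $C_V$ and $G_V$ are increasing functions of $\omega$. Harris' inequality \cite{Harris} states that increasing events satisfy $\bbP(A\cap B)\ge\bbP(A)\bbP(B)$. We shall also use the following elementary fact: if $0\le X\le X_{\max}$, then
\begin{equation}\label{eq:reverse}
\bbE[X\ind_B]\ge2m\,\bbP(B)\quad\Longrightarrow\quad\bbP(B\cap\{X\ge m\})\ge\frac{m}{X_{\max}}\,\bbP(B)\,.
\end{equation}

Define the magnetic cluster of the origin by
\begin{equation}
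\cC_L\,:=\,\{y\in\Lambda_L:\ C_L(0,y)>1/2\}\,.
\end{equation}

\begin{lemma}\label{lem:hard}
There is a constant $c_1>0$ such that, for $L$ large and $N\ge(\log L)^2$,
\begin{equation}
\bbP\left(|\cC_L|\ge c_1N/\log L\right)\,\ge\,|\Lambda_L|^{-3}\,\bbP(S_L\ge N)\,.
\end{equation}
\end{lemma}

\begin{proof}
For an increasing event $A$, a site $y$ and $q\in(0,1]$, let $A^{y,q}$ be the event that $h_y\le q$ and that $A$ holds after $h_y$ is replaced by $h_y/q$. It is increasing and contained in $A$. Given the other variables, $A$ requires $h_y$ to lie in an interval with endpoints $0$ and $t$, and $A^{y,q}$ requires the same with $qt$ in place of $t$. So \eqref{eq:law} gives
\begin{equation}\label{eq:shift}
\bbP(A^{y,q})\,\ge\,c_0^2q^\lambda\,\bbP(A)\,.
\end{equation}

Let $I:=\lceil\lambda^{-1}\log_2|\Lambda_L|\rceil$, and let $n(q)$ be the number of $y\ne0$ with $C_L(0,y)\ge q$. Then
\begin{equation}
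S_L\,\le\,2+\sum_{i=1}^I2^{(1-i)\lambda}\,n(2^{-i})\,.
\end{equation}
Hence there is $q\in\{2^{-1},\dots,2^{-I}\}$ such that, with $n_*:=(2q)^{-\lambda}N/(2I)$, the increasing event $F:=\{n(q)\ge n_*\}$ has probability at least $\bbP(S_L\ge N)/I$.

Put $B:=F^{0,q}$ and $B_y:=(F\cap\{C_L(0,y)\ge q\})^{0,q}$ for $y\ne0$. On $B$ at least $n_*$ of the events $B_y$ occur. The event $(B_y)^{y,q}$ is contained in $B$, and on it $C_L(0,y)\ge1/\sqrt2$, by Proposition~\ref{prop:slow}(b) with $T=1/q$. Using \eqref{eq:shift},
\begin{equation}
\bbE\left[|\cC_L|\ind_B\right]\,\ge\,c_0^2q^\lambda\sum_{y\ne0}\bbP(B_y)\,\ge\,2m\,\bbP(B)\,,\qquad m:=\frac{c_0^2\,2^{-\lambda}N}{4I}\,.
\end{equation}
For $L$ large we have $m\ge1$, so \eqref{eq:reverse} and \eqref{eq:shift} give
\begin{equation}
\bbP(|\cC_L|\ge m)\,\ge\,\frac{\bbP(B)}{|\Lambda_L|}\,\ge\,\frac{c_0^2q^\lambda}{I\,|\Lambda_L|}\,\bbP(S_L\ge N)\,.
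\end{equation}
Since $q^\lambda\ge2^{-\lambda}/|\Lambda_L|$ and $I=O(\log L)$, the lemma follows.
\end{proof}

\section{Amplifiers}\label{sec:amp}

In this section $g$ is fixed, as are two numbers $D\ge1$ and $\eta\in(0,1/20]$. Constants, and the meaning of ``large'', depend only on $d,\lambda,c_0,D,\eta$. In particular they do not depend on $g$.

\subsection{Definition and first properties}
The environment in a set consists of the fields at its sites and the couplings with both ends in it.

\begin{definition}\label{def:amp}
An \emph{$(N,r)$-amplifier} consists of an integer $\ell\ge0$, two events $E$ and $R$ that depend only on the environment in $\Lambda_\ell$, and a probability kernel $\Phi(\omega,\dd\omega')$, defined for $\omega\in R$, on the environments in $\Lambda_\ell$. We require:
\begin{itemize}
\item[(A1)] $E$ is increasing, $\bbP(E)\ge N^{-\eta}$, $\bbP(E\setminus R)\le N^{-D}$ and $|\Lambda_{2\ell}|\le N^\eta$.
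\item[(A2)] The measure $\int_R\bbP(\dd\omega)\Phi(\omega,\cdot)$ has a density $f\le N^{2D}$ with respect to $\bbP$.
\item[(A3)] For every $\omega\in R$ and $\Phi(\omega,\cdot)$-almost every $\omega'$, we have $\omega'\succeq\omega$, and replacing $\omega$ by $\omega'$ multiplies $G_V(b,0)$ by at least $N^r$. This holds for every finite $V\supset\Lambda_\ell$, every $b\in V$ and all values of the remaining couplings and fields.
\end{itemize}
\end{definition}

Thus $N^{2D}$ is the cost and $N^r$ the gain. The amplifier can be used on $R$. This event is not monotone, but it contains almost all of an increasing event, to which Harris' inequality applies. Put $r_0:=1/(2\lambda)$.

\begin{lemma}\label{lem:base}
For every large $N$ there is an $(N,r_0)$-amplifier.
\end{lemma}

\begin{proof}
Let $t_0:=(c_0N^{-D})^{1/\lambda}$ and $t_1:=(N^{-2D}/c_0)^{1/\lambda}$. Take $\ell=0$, let $E$ be the sure event and $R:=\{h_0>t_0\}$. Let $\Phi$ resample $h_0$ from its law conditioned on $h_0\le t_1$. Then (A1) and (A2) follow from \eqref{eq:law}. Since $t_0/t_1\ge N^{r_0}$ for large $N$, (A3) follows from Proposition~\ref{prop:slow}(a).
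\end{proof}

\begin{lemma}\label{lem:use}
If $N$ is large and an $(N,r)$-amplifier exists, then
\begin{equation}\label{eq:tail}
\bbP(\chi\ge N^r)\,\ge\,N^{-3D}\,.
\end{equation}
If moreover $L=N^{8D}$ is an integer, then
\begin{equation}\label{eq:gap}
\bbP\left(\Delta_L>2N^{-r}\right)\,\le\,e^{-\sqrt L}\,.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:GKS} we always have $G_\ell(0,0)\ge1$. So, by (A3), the measure in (A2) is carried by the event $\{G_\ell(0,0)\ge N^r\}$. Its mass is $\bbP(R)\ge N^{-\eta}-N^{-D}\ge N^{-D}$. By (A2) this event has probability at least $N^{-3D}$, which gives \eqref{eq:tail}.

The box $\Lambda_L$ contains at least $L^dN^{-\eta}\ge N^{7D}$ disjoint translates of $\Lambda_\ell$. The probability that the translated event occurs in none of them is at most $\exp(-N^{4D})=e^{-\sqrt L}$. If it occurs in the translate centered at $x$, then $2/\Delta_L\ge G_L(x,x)\ge N^r$ by Lemma~\ref{lem:GKS}.
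\end{proof}

\subsection{Improving an amplifier}
We call a pair $(N,w)$ \emph{magnetic} if $\log N\le w\le N^{1-9\eta}$ and there is $L$ such that
\begin{equation}\label{eq:magnetic}
|\Lambda_L|\le N^D\qquad\text{and}\qquad\bbP(|\cC_L|\ge N)>e^{-w}\,.
\end{equation}

\begin{proposition}\label{prop:step}
Let $\kappa:=1+\eta/(2D)$. There are constants $M,N_0>1$ with the following property. Suppose that $N\ge N_0$, that $(N,w)$ is magnetic, and that an $(N,r)$-amplifier exists with $r\ge r_0$. Then an $(N',\kappa r)$-amplifier exists for every $N'\ge e^{Mw}$.
\end{proposition}

\begin{proof}
Let $(\ell,E,R,\Phi)$ be the given amplifier and let $L$ be as in \eqref{eq:magnetic}. Choose a version of its density with $0\le f\le N^{2D}$ everywhere, and note that $\bbE f\le1$. A subscript $y$ denotes translation to the box $y+\Lambda_\ell$. We shall string together $n$ magnetic clusters and use the given amplifier at $j$ of their sites.

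\smallskip\noindent\emph{Step 1: parameters.}
Put $\rho:=1-\eta/D$, $a:=10dD/\eta$ and
\begin{equation}
j_0:=\left\lceil\frac{aw}{\log N}\right\rceil,\qquad
n:=\left\lfloor\frac{\log N'}{\rho j_0\log N}\right\rfloor,\qquad j:=nj_0\,.
\end{equation}
Since $aw\le j_0\log N\le(a+1)w$, we have $n\ge\lfloor M/(a+1)\rfloor$, which is large when $M$ is. Moreover
\begin{gather}
\rho j\log N\,\le\,\log N'\,\le\,(1+1/n)\,\rho j\log N\,,\label{eq:par1}\\
anw/2\,\le\,\log N'\,\le\,2(a+1)nw\,,\label{eq:par2}
\end{gather}
and $n\le j\le nN^{1-8\eta}$ for large $N$.

\smallskip\noindent\emph{Step 2: a chain of clusters and the event $E'$.}
If $|\cC_L|\ge N$, some coordinate $k$ is not constant on $\cC_L$. Let $x^-$ and $x^+$ be points of $\cC_L$ where it is smallest and largest. There are at most $dN^{2D}$ possibilities for $(k,x^-,x^+)$. We can therefore fix one of them, with $x^-_k<x^+_k$, for which the increasing event
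\begin{equation}
F:=\left\{x^-,x^+\in\cC_L\ \text{ and }\ \#\{y\in\cC_L:\,x^-_k\le y_k\le x^+_k\}\ge N\right\}
\end{equation}
has probability at least $e^{-w}/(dN^{2D})\ge e^{-(2D+2)w}$.

For $0\le i<n$ let $v_i:=i(x^+-x^-)$, so that $v_i+x^+=v_{i+1}+x^-$. Let $\cC^i$ be the magnetic cluster of $v_i$ in the box $v_i+\Lambda_L$, and put
\begin{equation}
\cM:=\bigcup_{i<n}\cC^i\,,\qquad U:=\bigcup_{i<n}(v_i+\Lambda_L)\,.
\end{equation}
Then $\cM\subset U$ and $|U|\le nN^D$. Let $F_*$ be the intersection of the translates of $F$ by the $v_i$. The boxes may overlap, but Harris' inequality gives $\bbP(F_*)\ge e^{-(2D+2)nw}$. A site belongs to at most two of the translated slabs $\{x_k^-\le y_k\le x_k^+\}$, so $|\cM|\ge nN/2$ on $F_*$.

Let $X$ be the number of $y\in\cM$ for which $E_y$ occurs. The event $F_*\cap\{y\in\cM\}$ is increasing, so by Harris' inequality
\begin{equation}
\bbE[X\ind_{F_*}]\,\ge\,N^{-\eta}\sum_{y\in U}\bbP(F_*\cap\{y\in\cM\})\,\ge\,\tfrac12nN^{1-\eta}\,\bbP(F_*)\,.
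\end{equation}
Define the increasing event $E':=F_*\cap\{X\ge nN^{1-\eta}/4\}$. By \eqref{eq:reverse} and \eqref{eq:par2},
\begin{equation}
\bbP(E')\,\ge\,N^{-D}\bbP(F_*)\,\ge\,e^{-(3D+2)nw}\,\ge\,(N')^{-\eta}\,.
\end{equation}
Everything in the construction takes place in $U+\Lambda_\ell\subset\Lambda_{\ell'}$, where $\ell':=2nL+\ell$. Again by \eqref{eq:par2},
\begin{equation}
|\Lambda_{2\ell'}|\,\le\,(13nN^D)^d\,\le\,e^{d(D+2)nw}\,\le\,(N')^\eta\,.
\end{equation}

\smallskip\noindent\emph{Step 3: the event $R'$.}
We discard the environments in which the given amplifier is often unusable, or often looks as if it had already been used. Put $t:=nN^{1-6\eta}$ and
\begin{equation}
\xi_y:=\max\left(\ind_{E_y\setminus R_y},\,N^{-2D}f_y\right),\qquad
R':=E'\cap\Big\{\sum_{y\in U}\xi_y\le t\Big\}\,.
\end{equation}
We have $0\le\xi_y\le1$ and $\bbE\xi_y\le2N^{-D}$, so $\sum_{y\in U}\bbE\xi_y\le2n$. Split $U$ into its residue classes modulo $(2\ell+1)\bbZ^d$. There are at most $N^\eta$ classes. Within a class the boxes $y+\Lambda_\ell$ are disjoint and the $\xi_y$ are independent. Since $e^\xi\le1+2\xi$ on $[0,1]$, the sum over a class satisfies $\bbE\exp(\sum\xi_y)\le e^{4n}$. Hence, for large $N$,
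\begin{equation}
\bbP(E'\setminus R')\,\le\,N^\eta\exp(4n-tN^{-\eta})\,\le\,\exp(-nN^{1-8\eta})\,\le\,(N')^{-D}\,.
\end{equation}
The last inequality follows from \eqref{eq:par2} and $w\le N^{1-9\eta}$. This completes the proof of (A1).

\smallskip\noindent\emph{Step 4: the kernel $\Phi'$ and its cost.}
For $\omega\in R'$, the number of $y\in\cM$ for which $R_y$ occurs is at least $nN^{1-\eta}/4-t\ge nN^{1-\eta}/5$. Take the first residue class, in a fixed order, that contains at least $nN^{1-2\eta}/5$ of these sites. Among these sites of that class choose a uniformly random subset $Y$ of size $j$. Then apply $\Phi_y$ independently for each $y\in Y$. This defines $\Phi'(\omega,\dd\omega')$.

Since $\binom mj\ge(m-j)^j/j!$ and $j\le nN^{1-8\eta}$, the conditional probability of choosing any particular set $Y$ is at most
\begin{equation}
\pi\,:=\,j!\,\left(nN^{1-2\eta}/6\right)^{-j}\,,
\end{equation}
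whatever $\omega$ is. A change in one box $y+\Lambda_\ell$ affects at most $|\Lambda_{2\ell}|\le N^\eta$ of the functions $f_{y'}$. As $jN^\eta\le t$, the outcome $\omega'$ always lies in
\begin{equation}
Q\,:=\,\Big\{\sum_{y\in U}f_y\le2tN^{2D}\Big\}\,.
\end{equation}

Now fix a deterministic set $Y\subset U$ of size $j$ whose boxes are disjoint. Restrict $\bbP$ to $\bigcap_{y\in Y}R_y$ and apply the kernels $\Phi_y$, $y\in Y$. By independence, the resulting measure has density $\prod_{y\in Y}f_y$. Summing over such sets $Y$, we see that $\int_{R'}\bbP(\dd\omega)\Phi'(\omega,\cdot)$ has a density $f'$ with
\begin{equation}
f'\,\le\,\pi\,\ind_Q\sum_Y\prod_{y\in Y}f_y\,\le\,\frac{\pi}{j!}\,\ind_Q\Big(\sum_{y\in U}f_y\Big)^j\,\le\,\left(12N^{2D-4\eta}\right)^j\,.
\end{equation}
For large $N$ this is at most $N^{(2D-2\eta)j}=N^{2D\rho j}$, and so at most $(N')^{2D}$ by \eqref{eq:par1}. This proves (A2).

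\smallskip\noindent\emph{Step 5: the gain.}
Clearly $\omega'\succeq\omega$. Fix $V\supset\Lambda_{\ell'}$, $b\in V$ and the remaining parameters. Assign each $y\in Y$ to one of the clusters $\cC^i(\omega)$ that contain it. Carry out the $j$ modifications one at a time, in the order of increasing $i$, and let $\Gamma(x)$ denote $G_V(b,x)$ in the current environment.

If $y\in\cC^i(\omega)$, then $C_V(v_i,y)>1/2$ at every stage, by monotonicity. Lemma~\ref{lem:GKS} then shows that $\Gamma(y)$ and $\Gamma(v_i)$ are always within a factor $2$ of each other. Consecutive clusters share a site, so $\Gamma(v_i)$ and $\Gamma(v_{i+1})$ are always within a factor $4$.

When the turn of $y$ comes, its box is still untouched. By (A3) the modification multiplies $\Gamma(y)$ by at least $N^r$, and hence multiplies $\Gamma(v_i)$ by at least $N^r/4$. Follow $\Gamma$ from $v_0=0$ to $v_{n-1}$ as the modifications are made, and then back to $0$. We find that $\Gamma(0)$ has been multiplied by at least
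\begin{equation}
(N^r/4)^j\,16^{-n}\,\ge\,(N^r/64)^j\,.
\end{equation}
By \eqref{eq:par1} and $r\ge r_0$, the logarithm of this factor is at least
\begin{equation}
\left(1-\frac{\log64}{r_0\log N}\right)\frac{r\log N'}{(1+1/n)\,\rho}\,.
\end{equation}
Since $1/\rho>\kappa$, this exceeds $\kappa r\log N'$ when $N_0$ and $M$ are large. This proves (A3).
\end{proof}

\section{Iteration over scales: proof of the main results}\label{sec:end}

We take $N_0$ large enough that Lemmas~\ref{lem:base} and~\ref{lem:use} also apply to all $N\ge N_0$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that (II) fails. Then there are $\theta,\delta>0$, arbitrarily large $L$, and numbers $\widetilde N\ge L^\theta$ with
\begin{equation}
\bbP(S_L\ge\widetilde N)>\exp(-\widetilde N^{1-\delta})\,.
\end{equation}
We may assume $\delta\le1/2$. Take $D:=1+2d/\theta$, $\eta:=\delta/10$ and $N:=c_1\widetilde N/\log L$. For large $L$ we have $|\Lambda_L|\le N^D$, and Lemma~\ref{lem:hard} gives $\bbP(|\cC_L|\ge N)>\exp(-N^{1-9\eta})$. So there are magnetic pairs with $N$ arbitrarily large.

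Fix $m\ge1$. Choose magnetic pairs $(N_1,w_1),\dots,(N_m,w_m)$ with $N_1\ge N_0$ and $N_{i+1}\ge e^{Mw_i}$. Finite volume correlations are continuous in $g$, and the inequalities in the definition of $\cC_L$ and in the probability bound of \eqref{eq:magnetic} are strict. By Fatou's lemma, these $m$ pairs remain magnetic for all $g'$ in a neighborhood of $g$.

For such $g'$, start from Lemma~\ref{lem:base} at $N_1$ and apply Proposition~\ref{prop:step} $m$ times. We obtain an $(N,\kappa^mr_0)$-amplifier for every $N\ge e^{Mw_m}$. By \eqref{eq:tail},
\begin{equation}
\alpha(g')\,\le\,\frac{3D}{\kappa^mr_0}\,.
\end{equation}
At coupling $g$, \eqref{eq:gap} and the Borel--Cantelli lemma give
\begin{equation}
\liminf_{L\to\infty}\frac{\log(1/\Delta_L)}{\log L}\,\ge\,\frac{\kappa^mr_0}{8D}\qquad\text{almost surely.}
\end{equation}
Since $m$ is arbitrary, (I) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
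Put $\vartheta:=\theta/(2k)$. We have
\begin{equation}
L^\theta\,\le\,\bbE[S_L^k]\,\le\,L^{\theta/2}+|\Lambda_L|^k\,\bbP(S_L\ge L^\vartheta)\,,
\end{equation}
so $\bbP(S_L\ge L^\vartheta)\ge|\Lambda_L|^{-k}$ for all large $L$. Lemma~\ref{lem:hard} then gives $\bbP(|\cC_L|\ge L^{\vartheta/2})\ge|\Lambda_L|^{-k-3}$. Take $D:=1+2d/\vartheta$ and $\eta:=1/20$. Using $L=\lceil N^{2/\vartheta}\rceil$, we see that $(N,(k+4)D\log N)$ is magnetic for all $N\ge N_1$, for some $N_1\ge N_0$.

Let $B:=M(k+4)D$. For $N\ge N_1$, Proposition~\ref{prop:step} turns an $(N,r)$-amplifier with $r\ge r_0$ into an $(N^B,\kappa r)$-amplifier. Every $N\ge N_1$ can be written as $N_*^{B^m}$ with $N_*\in[N_1,N_1^B)$ and $m\ge0$ an integer. Starting from Lemma~\ref{lem:base} at $N_*$, we obtain an $(N,r)$-amplifier with
\begin{equation}
r\,=\,\kappa^mr_0\,\ge\,c\,(\log N)^{\gamma_0}\,,\qquad\gamma_0:=\frac{\log\kappa}{\log B}\,,
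\end{equation}
where $c>0$ does not depend on $N$. Both bounds now follow from Lemma~\ref{lem:use} and the Borel--Cantelli lemma, for any $0<\gamma<\gamma_0/(1+\gamma_0)$.
\end{proof}

\appendix

\section{Discrete time and some correlation inequalities}\label{sec:app}

Write $H_V=-P_3-P_1$, where $P_3$ contains the couplings and $P_1$ the fields, and let
\begin{equation}
T_\eps\,:=\,e^{\eps P_3/2}e^{\eps P_1}e^{\eps P_3/2}\,.
\end{equation}
In the basis in which the $\sigma_x^3$ are diagonal, $T_\eps$ is positive definite and has positive entries. Up to a constant factor it is the transfer matrix of a classical Ising ferromagnet on $V\times\bbZ$. The couplings are $\eps gJ_{xy}$ within a layer and $K_x$ between layers, where $e^{-2K_x}=\tanh(\eps h_x)$.

In the infinite volume state $\av\cdot$ of this model, the layers form a stationary reversible Markov chain on a finite set, with positive transition probabilities. Covariances therefore decay exponentially in time. In particular, derivatives with respect to $K_x$ are absolutely convergent sums of covariances with the bonds $s_{x,k}s_{x,k+1}$.

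Since the space is finite dimensional, $T_\eps=e^{-\eps H^\eps}$ with $H^\eps\to H_V$ as $\eps\searrow0$. If $\Psi^\eps$ is the ground state of $H^\eps$ and $e_V^\eps$ its energy, then
\begin{equation}
\av{s_{x,0}s_{y,k}}\,=\,\av{\sigma_x^3\Psi^\eps,\,e^{-\eps|k|(H^\eps-e_V^\eps)}\sigma_y^3\Psi^\eps}\,.
\end{equation}
Taking $k=0$, or summing the geometric series over $k$, gives \eqref{eq:limit}.

Griffiths' inequalities \cite{Ginibre} state that $\av X\ge0$ and $\av{XY}\ge\av X\av Y$ for products of spins $X,Y$ in a ferromagnet. In particular $\av X$ is nondecreasing in each coupling.

\begin{lemma}\label{lem:GKS}
The functions $C_V$ and $G_V$ are nonnegative, nondecreasing in $V$ and in the couplings, and nonincreasing in the fields. Moreover
\begin{equation}
G_V(b,y)\ge G_V(b,x)\,C_V(x,y)\,,\qquad\frac1{h_x}\le G_V(x,x)\le\frac2{\Delta_V}\,.
\end{equation}
\end{lemma}

\begin{proof}
Positivity and monotonicity pass to the limit in \eqref{eq:limit}. The first inequality follows by summing $\av{s_{b,m}s_{y,0}}\ge\av{s_{b,m}s_{x,0}}\av{s_{x,0}s_{y,0}}$ over $m$. The lower bound on $G_V(x,x)$ holds because $G_{\{x\}}(x,x)=1/h_x$. The upper bound holds because $\sigma_x^3\Psi_V$ is a unit vector orthogonal to $\Psi_V$.
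\end{proof}

Finally we recall the proof of \eqref{eq:Leb}, first in finite volume. Take two independent copies $s,\tilde s$ of the system and let $\tau:=s\tilde s$ be their sitewise product. The left-hand side of \eqref{eq:Leb} minus its right-hand side is the expectation of
\begin{equation}
X(s)W(s)W'(s)\,\big(1+W(\tau)\big)\big(1-W'(\tau)\big)\,.
\end{equation}
The last two factors are nonnegative. Given $\tau$, the law of $s$ is that of a ferromagnet, in which the coupling of each bond $\{u,v\}$ is multiplied by $1+\tau_u\tau_v\ge0$. So the conditional expectation of $X(s)W(s)W'(s)$ is nonnegative, by Griffiths' first inequality. The inequality then passes to the infinite volume limit.

\end{document}
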